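\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of $L^p$ bounds for the maximal Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $L^p$ estimates of Du and Li for the maximal Schr\"odinger operator directly from $\ell^2$ decoupling, the multilinear Kakeya inequality and the polynomial partitioning theorem. The proof gives a larger range of $p$ in every dimension $n\geq3$.
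\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger evolution of a function $f$ on $\R^n$ is
\[
e^{it\Delta}f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\hat f(\xi)\,d\xi .
\]
Carleson \cite{Ca80} asked how much Sobolev regularity forces $e^{it\Delta}f\to f$ almost everywhere as $t\to0$. The critical index is $\frac{n}{2(n+1)}$, by the counterexamples in \cite{DK82,Bo16} and the maximal estimates in \cite{Ca80,DGL17,DZ19}. A finer question is to find the exponents $p$ for which
\begin{equation}\label{eq:max}
\Big\|\sup_{0<t\leq R}|e^{it\Delta}f|\Big\|_{L^p(B^n(0,R))}\leq C_\eps R^\eps\|f\|_2
\end{equation}
for all $\eps>0$, $R\geq1$ and $f\in L^2$ with $\supp\hat f\subset B^n(0,1)$.

For $n=2$ the answer is $p\geq3$, by Du, Guth and Li \cite{DGL17}. In general, examples of Du, Kim, Wang and Zhang \cite{DKWZ20} force
\[
p\geq p_{\rm nec}:=\max_{m=1,\dots,n}\Big(2+\frac4{n-1+m+n/m}\Big).
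\]
Improving on Cao, Miao and Wang \cite{CMW}, Du and Li \cite{DL} proved \eqref{eq:max} for $n\geq3$ and $p\geq p_{\rm DL}$. Their exponent, called $p_{n+1}$ in \cite{DL}, is defined by a recursion that we recall in Subsection \ref{sec:compare}. Our purpose is to give a simpler proof of their theorem. It leads to an exponent in closed form. Let $M$ be the largest integer with $M(M-1)\leq3n$, and put
\begin{equation}\label{eq:pstar}
p_*:=2+\frac{8}{2n-1+M+3n/M}.
\end{equation}

\begin{thm}\label{thm:main}
Let $n\geq2$. Then \eqref{eq:max} holds for every $p\geq p_*$. Moreover, $p_*<p_{\rm DL}$ for every $n\geq3$.
\end{thm}

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$n$&3&4&5&6&7&8&9&10\\ \hline
$p_{\rm DL}$&2.7429&2.5959&2.5003&2.4340&2.3837&2.3446&2.3132&2.2872\\ \hline
$p_*$&$30/11$&$18/7$&2.4776&2.4103&2.3604&2.3226&2.2920&2.2667\\ \hline
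$p_{\rm nec}$&$30/11$&$18/7$&2.4706&2.4000&2.3529&2.3158&2.2857&2.2609\\ \hline
\end{tabular}
\medskip
\caption{The exponent of Du and Li, the exponent \eqref{eq:pstar}, and the necessary condition.}
\end{table}

For large $n$ we have $p_{\rm DL}=2+\frac4n+O(n^{-2}\log n)$, whereas
\[
p_*=2+\frac4n-\frac{4\sqrt3}{n^{3/2}}+O(n^{-2}),\qquad
p_{\rm nec}=2+\frac4n-\frac{8}{n^{3/2}}+O(n^{-2}).
\]
The range in Theorem \ref{thm:main} is sharp for $n=2,3,4$. We claim no priority in these dimensions. The case $n=2$ is \cite{DGL17}, the exponent $30/11$ for $n=3$ appears with endpoint refinements in the recent preprint \cite{R3}, and \cite{R4} treats sharp mixed-norm estimates for $n=4$. We have not checked these two preprints and use nothing from them.

\subsection{A general version}
Write $z=(x,t)\in\R^n\times\R$ and
\[
Ef(z)=\int e^{i(x\cdot\xi+t|\xi|^2)}f(\xi)\,d\xi .
\]
We call a Borel measure $\mu$ on $\R^{n+1}$ \emph{$n$-dimensional} if every closed ball of radius $\lambda\geq1$ has measure at most $\lambda^n$.

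\begin{thm}\label{thm:ext}
Let $n\geq2$, $p\geq p_*$ and $\eps>0$. For all $R\geq1$, all $n$-dimensional measures $\mu$ on $B^{n+1}(0,R)$ and all $f\in L^2(B^n(0,1))$,
\[
\|Ef\|_{L^p(d\mu)}\leq C_\eps R^\eps\|f\|_2 .
\]
\end{thm}

The rescaled measures $\mu_R$ of \cite[Theorem 1.2]{DL} are constant multiples of such measures, so that theorem is included. To get \eqref{eq:max}, choose a Borel function $t(x)$ at which half the supremum is attained, and push Lebesgue measure on $B^n(0,R)$ forward by $x\mapsto(x,t(x))$. The result is again a constant multiple of an $n$-dimensional measure.

\subsection{Sketch of the proof of Theorem \ref{thm:ext}}
We keep the outline of \cite{DL}, which builds on \cite{Gu16,Gu18,DGL17,DGOWWZ}. One inducts on the dimension $m$ of a variety to which the wave packets are tangent, and interpolates in each dimension with a weighted estimate. In \cite{DL} this is done with broad norms and a broad-to-linear reduction. The argument imports bilinear refined Strichartz estimates, the main theorem of \cite{DLWZ} (which rests on multilinear refined Strichartz estimates), and the results of \cite{Gu18} on partitioning a variety, transverse intersections, transverse equidistribution and random translates. We need none of these. Apart from textbook facts, we use only Theorems \ref{thm:BD}, \ref{thm:MK} and \ref{thm:PP}. Three changes make this possible.

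\begin{itemize}
\item \emph{Linear $L^2$ estimates.} We bound $(\int|Ef|^2d\mu)^s$ by a power of $R$ times the mass of $\mu$. Interpolation is then a geometric mean, and we are free to move $\mu$. In particular, transverse equidistribution is replaced by averaging $\mu$ in the normal directions.
\item \emph{An elementary notion of tangency.} We only ask that a polynomial map be nearly constant on each tube. The geometry of tubes near a variety then reduces to Taylor's formula and Lagrange interpolation.
\item \emph{One decoupling iteration.} We pass to smaller and smaller caps, decoupling along the $d$-plane that captures the most energy, starting with $d=0$. When a cap is far from that plane we replace $d$ by $d+1$. The scales at which this happens give a lower bound for a determinant, and a single use of the multilinear Kakeya inequality ends the proof. This replaces both weighted estimates used in \cite{DL}.
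\end{itemize}

The iteration is a form of the broad--narrow method of Bourgain and Guth \cite{BG11}, as adapted to weights in \cite{DZ19,DLWZ}. Its minimum over planes is modelled on Guth's broad norm. Weighted $L^2$ forms of refined decoupling \cite{GIOW} are used in \cite{CIW,Kim}, and a change of decoupling dimension at an intermediate scale occurs in \cite{DORZ}. Partitioning with a polynomial in $m$ variables comes from \cite{Gu18}, and we iterate the partition as in \cite{HR19}. Passing to a derivative to avoid singular points of a zero set is a known device in decoupling; see for instance \cite{GZK}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} defines the exponents $\beta_m(s)$ on which we induct. Section \ref{sec:weighted} bounds $\beta_m(s)$ for one value of $s$. Section \ref{sec:poly} compares $\beta_m$ with $\beta_{m-1}$ and deduces the theorems.

\subsection{List of notation}
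The scale $R$ is always large, and $\delta>0$ is a small number chosen after all other parameters except $R$. We put
\[
r=R^{1/2},\qquad N=R^\delta,\qquad h=Nr .
\]
We write $A\lesssim B$ for $A\leq CB$, and $A\lessapprox B$ if $A\leq N^CB$ for all large $R$. Here $C$ may depend on the parameters chosen before $\delta$, but not on $\delta$ or $R$. A quantity is \emph{negligible} if it is $O(R^{-L})$ for every $L$; such errors are omitted from inequalities. The total mass of $\mu$ is $|\mu|$. The norm of $L^q_\avg(B)$ is taken with respect to normalized Lebesgue measure on $B$. Planes are affine, and $a_+=\max(a,0)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Wave packet decomposition}
Fix a real $\phi\in C_c^\infty((-1,1)^n)$ with $\sum_{j\in\Z^n}\phi(\xi-j)^2=(2\pi)^{-n}$. For $T=(\xi_T,x_T)\in r^{-1}\Z^n\times r\Z^n$ let
\[
\phi_T(\xi)=r^{n/2}\phi(r(\xi-\xi_T))e^{-ix_T\cdot\xi},\qquad
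d_T(x,t)=|x-x_T+2t\xi_T| .
\]
By Parseval's identity, every $f\in L^2$ equals $\sum\langle f,\phi_T\rangle\phi_T$, and $\sum|\langle f,\phi_T\rangle|^2=\|f\|_2^2$. By duality, $\|\sum c_T\phi_T\|_2^2\leq\sum|c_T|^2$ for arbitrary coefficients. Integration by parts gives
\begin{equation}\label{eq:decay}
|E\phi_T(z)|\leq C_L\,r^{-n/2}(1+d_T(z)/r)^{-L}\qquad(|t|\leq10R,\ L\geq1).
\end{equation}
The \emph{axis} of $T$ is the line $\{d_T=0\}$. Its direction is $v(\xi_T)$, where $v(\xi)=(-2\xi,1)$. We also use $T$ for a tube, and $T^+$ for its enlargement:
\[
T=\{0\leq t\leq R,\ d_T\leq r\},\qquad T^+=\{0\leq t\leq R,\ d_T\leq h\}.
\]
At a point $z$ with $0\leq t\leq R$, the packets with $z\notin T^+$ and bounded frequencies and coefficients have a negligible sum.

\subsection{Wave packets tangential to level sets}

\begin{defn}
Let $2\leq m\leq n+1$ and $k=n+1-m$. An \emph{$(m,D,N)$-pair at scale $R$} consists of a finite sum $u=\sum_{T\in\T}c_TE\phi_T$ with $|\xi_T|\leq1+R^{-1/4}$, and an $n$-dimensional measure $\mu$ on $[0,R]^{n+1}$. If $k\geq1$, we require a polynomial map $\Phi:\R^{n+1}\to\R^k$ of degree at most $D$ such that
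\begin{itemize}
\item[(i)] the oscillation of $\Phi$ on each tube $T\in\T$ is at most $Nr$;
\item[(ii)] one fixed $k\times k$ minor of $\nabla\Phi$ has absolute value at least $1$ on $\supp\mu$.
\end{itemize}
The $m$ variables whose columns do not occur in this minor are called \emph{free}. The \emph{energy} of $u$ is $e(u)=\sum_{T\in\T}|c_T|^2$.
\end{defn}

A pair remains a pair if we delete packets or restrict the measure. Let $A(z)$ denote the $k\times n$ matrix $\nabla_x\Phi(z)$.

\begin{lem}\label{lem:plane}
Consider an $(m,D,N)$-pair with $k\geq1$, and let $T\in\T$. On the set $\{|t|\leq10R,\ d_T\leq10h\}$,
\begin{equation}\label{eq:deriv}
|\nabla\Phi|\lessapprox1,\qquad|\nabla^2\Phi|\lessapprox r^{-1},\qquad|\partial_t\Phi-2A\xi_T|\lessapprox r^{-1}.
\end{equation}
If $z$ lies in this set and in $\supp\mu$, then $|A(z)^\tr y|\gtrapprox|y|$ for all $y\in\R^k$, and $\xi_T$ is at distance $\lessapprox r^{-1}$ from the $(m-1)$-plane $\{\xi:2A(z)\xi=\partial_t\Phi(z)\}$.
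\end{lem}

\begin{proof}
Write $\Phi$ in the variables $(x-x_T+2t\xi_T)/r$ and $t/R$. By (i) and the equivalence of norms on polynomials of degree at most $D$, its nonconstant coefficients are $O(Nr)$. This gives \eqref{eq:deriv}, since $\partial_t\Phi-2A\xi_T$ is the derivative along $v(\xi_T)$.

By (ii) and Cramer's rule, $|y|\lessapprox|A^\tr y|+|y\cdot\partial_t\Phi|$ at $z$. The right side is $\lessapprox|A^\tr y|+|y|/r$, and the last term can be absorbed. The claim about $\xi_T$ now follows from the third bound in \eqref{eq:deriv}.
\end{proof}

\subsection{Weighted $L^2$ estimates and $L^p$ estimates}
For $s>1$, let $\beta_{m,D}(s)$ be the infimum of the numbers $b$ with the following property. For some $\delta>0$, all large $R$, and all $(m,D,R^\delta)$-pairs at scale $R$,
\begin{equation}\label{eq:beta}
\Big(\int|u|^2d\mu\Big)^s\leq R^b\,|\mu|\,e(u)^s .
\end{equation}
Since $|u|^2\lesssim e(u)$ and $|\mu|\lesssim R^n$, we have $\beta_{m,D}(s)\leq n(s-1)$. These exponents are nondecreasing in $D$, and we put $\beta_m(s)=\lim_{D\to\infty}\beta_{m,D}(s)$. Taking geometric means of \eqref{eq:beta} shows that \emph{$\beta_m$ is a convex function of $s$}.

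\begin{lem}\label{lem:Lp}
If $\beta_{n+1}(s)\leq0$, then the estimate of Theorem \ref{thm:ext} holds for $p\geq\frac{2s}{s-1}$.
\end{lem}

\begin{proof}
After a translation and a doubling of $R$, assume $\supp\mu\subset[0,R]^{n+1}$ and $\|f\|_2=1$. There is no tangency condition when $m=n+1$, and $Ef$ is a uniform limit of finite sums of energy at most $1$. Apply \eqref{eq:beta} to the restriction of $\mu$ to $X_\lambda=\{|Ef|\geq\lambda\}$. We get $(\lambda^2\mu(X_\lambda))^s\leq R^{\eps}\mu(X_\lambda)$, so
\[
\lambda^{2s/(s-1)}\mu(X_\lambda)\leq R^{\eps/(s-1)}.
\]
Sum over dyadic $\lambda$ with $R^{-n}\lesssim\lambda\lesssim1$. Smaller values of $|Ef|$ contribute $O(1)$.
\end{proof}

\section{A Weighted Restriction Estimate}\label{sec:weighted}

\begin{prop}\label{prop:weighted}
For $2\leq m\leq n+1$,
\[
\beta_m\Big(\frac{m(m+1)}2\Big)\leq\frac{m^2-m-n}2 .
\]
\end{prop}

This value of $s$ corresponds to $p=2+\frac4{(m-1)(m+2)}$, the exponent conjectured in \cite[Remark 1.3]{DLWZ} for the analogous estimate on varieties. The proof uses the following two results.

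\begin{thm}[Decoupling, \cite{BD15}]\label{thm:BD}
Let $d\geq1$ and $q_d=2(d+2)/d$. Let $\theta$ run over boundedly overlapping balls of radius $\sim K^{-1}$ in a bounded subset of $\R^d$. If $F_\theta$ has Fourier support in $\{(\xi,\omega):\xi\in\theta,\ |\omega-|\xi|^2|\lesssim K^{-2}\}$, then for every $\delta>0$,
\[
\Big\|\sum_\theta F_\theta\Big\|_{L^{q_d}(\R^{d+1})}^2\leq C_\delta K^\delta\sum_\theta\|F_\theta\|_{L^{q_d}(\R^{d+1})}^2 .
\]
\end{thm}

\begin{thm}[Multilinear Kakeya, \cite{Gu10,BG11}; see {\cite[Theorem 1]{CV13}}]\label{thm:MK}
Let $1\leq d\leq n$. Let $U_j$ be the unit neighborhoods of finitely many lines in $\R^{n+1}$ with unit directions $v_j$, and let $w_j\geq0$ with $\sum w_j=1$. Then
\[
\int_{\R^{n+1}}\Big(\sum_{j_0,\dots,j_d}|v_{j_0}\wedge\dots\wedge v_{j_d}|\prod_{i=0}^dw_{j_i}\chi_{U_{j_i}}\Big)^{1/d}\leq C_n .
\]
\end{thm}

\subsection{The setup}
Fix a large integer $J$ and let $K=\lfloor r^{1/J}\rfloor$. We take $\delta$ so small that each factor $N^C$ below is at most $K^{1/2}$. Exponents in $K^{O(1)}$ will depend only on $n$. Let $(u,\mu)$ be an $(m,D,N)$-pair with $e(u)=1$. We may assume $|\mu|\geq R^{-n}$, since otherwise the bound $\int|u|^2d\mu\lesssim|\mu|$ suffices. Negligible errors are therefore harmless.

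A \emph{cap} $\tau$ is a half-open cube of side $a=K^{-j}$ from the grid $a\Z^n$, where $0\leq j\leq J-2$. Its \emph{children} are the $K^n$ caps of side $a/K$ inside it. With $\xi_\tau$ the center of $\tau$, put
\[
u_\tau=\sum_{\xi_T\in\tau}c_TE\phi_T,\qquad
B_\tau=\{(x,t):|x+2t\xi_\tau|\leq K^2/a,\ |t|\leq K^2/a^2\}.
\]
Only caps with $|\xi_\tau|\lesssim1$ matter. Then $B_\tau$ is covered by $O(1/a)$ balls of radius $K^2/a\leq r$. For all $z$, all children $\tau'$, and all $T$ with $\xi_T\in\tau$,
\begin{equation}\label{eq:box}
\mu(z+B_\tau)\lesssim a|B_\tau|,\qquad NB_\tau\subset\tfrac12B_{\tau'},\qquad
d_T=d_T(z)+O(r)\ \text{ on }z+B_\tau .
\end{equation}
Set $q_0=\infty$, so that $\frac2{d+2}+\frac2{q_d}=1$ for all $d\geq0$. For a measure $\sigma\leq\mu$ and $0\leq d\leq n$, the quantity that we iterate is
\[
\I_d(\tau,\sigma)=\int_{\R^{n+1}}\Big(\frac{\sigma(z+B_\tau)}{|B_\tau|}\Big)^{\frac2{d+2}}\|u_\tau\|^2_{L^{q_d}_\avg(z+B_\tau)}\,dz .
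\]
By Fubini's theorem,
\begin{equation}\label{eq:start}
\int|u_\tau|^2d\mu\leq\I_0(\tau,\mu).
\end{equation}
A cap of the smallest size contains $O(K^{2n})$ of the frequencies $\xi_T$. If $z+B_\tau$ meets $\supp\mu$, then \eqref{eq:decay}, \eqref{eq:box} and Cauchy--Schwarz give
\[
\sup_{z+B_\tau}|u_\tau|^2\lesssim K^{2n}r^{-n}\sum_{\xi_T\in\tau,\ d_T(z)\leq h/2}|c_T|^2 .
\]
For each $T$ the relevant $z$ fill a volume $\lessapprox r^{n+2}$. H\"older's inequality therefore gives, for the smallest caps,
\begin{equation}\label{eq:end}
\I_d(\tau,\sigma)\lessapprox K^{2n}R\sum_{\xi_T\in\tau}|c_T|^2\Big(\frac{\sigma(T^+)}{r^{n+2}}\Big)^{\frac2{d+2}} .
\end{equation}

\subsection{One step of the iteration}
For $\lambda=1,2,3$, define a measure on frequency space that records the energy passing near $z$:
\[
\nu_z^\lambda(\Omega)=\sum_{\xi_T\in\Omega,\ d_T(z)\leq\lambda h}|c_T|^2 .
\]
For a cap $\tau$ of side $a$ and a child $\tau'$, put
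\begin{gather*}
G_d^\lambda(\tau,z)=\min_{d\text{-planes }V\subset\R^n}\nu_z^\lambda\{\xi\in\tau:\dist(\xi,V)>a/K\},\\
Y_d(\tau')=\{z:\nu_z^1(\tau')\leq G_d^3(\tau,z)\}.
\end{gather*}

\begin{lem}\label{lem:step}
Let $\tau$ be a cap of side $a>K^{2-J}$, let $\sigma\leq\mu$, and let $0\leq d\leq n$. Then
\[
\I_d(\tau,\sigma)\lessapprox\sum_{\tau'}\I_d(\tau',\sigma)+K^{O(1)}a^{\frac2{(d+2)(d+3)}}\sum_{\tau'}\I_{d+1}\big(\tau',\sigma|_{Y_d(\tau')}\big).
\]
The sums run over the children of $\tau$, and the second sum is absent if $d=n$.
\end{lem}

\begin{proof}
Fix $z$, and write $B=z+B_\tau$ and $NB=z+NB_\tau$. Let $V$ attain the minimum in $G_d^2(\tau,z)$. Call a child \emph{near} if it contains a point within $a/K$ of $V$, and \emph{far} otherwise. If $d=n$, no child is far.

The near children decouple in dimension $d$, as in \cite[Section 9]{Gu18}:
\begin{equation}\label{eq:near}
\Big\|\sum_{\tau'\text{ near}}u_{\tau'}\Big\|^2_{L^{q_d}_\avg(B)}\lessapprox\sum_{\tau'}\|u_{\tau'}\|^2_{L^{q_d}_\avg(NB)} .
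\end{equation}
Indeed, if $d=0$ there are only $O(1)$ of them. If $d\geq1$, a Galilean transformation, a rotation and a parabolic rescaling reduce to the case where $a=1$, $V=\R^d\times\{0\}$, the frequencies are $O(1)$, and $B$ is comparable to a ball of radius $K^2$. Multiply by a Schwartz function adapted to $B$, at least $1$ on $B$, with Fourier support in a ball of radius $K^{-2}$ about the origin. The last $n-d$ coordinates of the frequencies are $O(K^{-1})$. So Theorem \ref{thm:BD} applies when the last $n-d$ spatial variables are frozen, and Minkowski's inequality in those variables gives \eqref{eq:near}.

The far children are separated by the triangle inequality, at a cost $K^{O(1)}$. Each $u_{\tau'}$ has Fourier support in a box dual to $K^{-2}B_\tau$, up to constants. Bernstein's inequality gives
\[
\|u_{\tau'}\|_{L^\infty(B)}\lessapprox K^{O(1)}\|u_{\tau'}\|_{L^{q_{d+1}}_\avg(NB)}.
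\]
If $\tau'$ is far and $z'\in B$, then the last part of \eqref{eq:box} shows that
\[
\nu^1_{z'}(\tau')\leq\nu^2_z(\tau')\leq G_d^2(\tau,z)\leq G_d^3(\tau,z').
\]
Thus $B\subset Y_d(\tau')$, and the first part of \eqref{eq:box} gives
\[
\Big(\frac{\sigma(B)}{|B|}\Big)^{\frac2{d+2}}\lesssim a^{\frac2{(d+2)(d+3)}}\Big(\frac{\sigma(B\cap Y_d(\tau'))}{|B|}\Big)^{\frac2{d+3}}.
\]

Integrating in $z$, we obtain the desired inequality, except that on the right the averages are over $z+B_\tau$ and $z+NB_\tau$ instead of $z+B_{\tau'}$. To enlarge the boxes, insert an average over $z+\frac12B_{\tau'}$, which does not change an integral in $z$. Apply H\"older's inequality to this inner average, using $\frac2{d+2}+\frac2{q_d}=1$ (with $d+1$ in place of $d$ in the second sum). Since $\frac12B_{\tau'}+NB_\tau\subset B_{\tau'}$, each of the two resulting double averages is at most a constant times the average over $z+B_{\tau'}$.
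\end{proof}

\subsection{Proof of Proposition \ref{prop:weighted}}
Start from \eqref{eq:start} for the $O(1)$ caps of side $1$, apply Lemma \ref{lem:step} at each level, and finish with \eqref{eq:end}. The factor $K^{O(1)}$ in the lemma is paid at most $n$ times in each term. Sort the terms by the final value of $d$ and by the sides $a_1>\dots>a_d$ of the caps at which the index increased. There are $O_J(1)$ possibilities. For one of them,
\[
\int|u|^2d\mu\lessapprox K^{O(1)}R\prod_{i=1}^da_i^{\frac2{(i+1)(i+2)}}\sum_T|c_T|^2\Big(\frac{\mu(T^+\cap Y_T)}{r^{n+2}}\Big)^{\frac2{d+2}} .
\]
Here $Y_T=\bigcap_{i=1}^dY_{i-1}(\tau_i')$, where $\tau'_i$ is the cap of side $a_i/K$ containing $\xi_T$. Put $l=d+1$ and
\[
F=\sum_T|c_T|^2\chi_{T^+\cap Y_T},\qquad\Lambda=(a_1\cdots a_d)^{1/l}\int F\,d\mu .
\]
Each $a_i\leq1$ appears above with an exponent at least $\frac2{l(l+1)}$. By Jensen's inequality,
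\begin{equation}\label{eq:Lambda}
\int|u|^2d\mu\lessapprox K^{O(1)}R\,\big(\Lambda/r^{n+2}\big)^{\frac2{l+1}} .
\end{equation}

Fix $1\leq i\leq d$, and group the terms of $F$ by caps of side $a_i/K$. The definition of $Y_{i-1}$ shows that, for \emph{every} $(i-1)$-plane $V$,
\begin{equation}\label{eq:spread}
F(z)\leq K^n\sum_{\tau\text{ of side }a_i}G^3_{i-1}(\tau,z)\leq K^n\,\nu_z^3\{\xi:\dist(\xi,V)>a_i/K\}.
\end{equation}
If $d\geq m$, take $i=m$ and the plane of Lemma \ref{lem:plane}. Since $a_m/K\geq K^2/r$, we find that $F=0$ on $\supp\mu$. We may therefore assume $l\leq m$.

We claim that
\begin{equation}\label{eq:inc}
\Lambda\lessapprox K^{O(1)}r^{n+1}\min\big(1,|\mu|/r^{n+l}\big)^{1/l}.
\end{equation}
The first bound holds because $\mu(T^+)\lessapprox r^{n+1}$. For $d=0$ the second holds because $F\leq1$. For $d\geq1$, let
\[
W(z)=\int|v(\xi_0)\wedge\dots\wedge v(\xi_d)|\,d\nu^3_z(\xi_0)\cdots d\nu_z^3(\xi_d).
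\]
The integrand is at least $\prod_{i=1}^d\dist(\xi_i,V_i)$, where $V_i$ is the affine span of $\xi_0,\dots,\xi_{i-1}$. Integrate in $\xi_d,\dots,\xi_1$ in turn using \eqref{eq:spread}, and then in $\xi_0$ using $F(z)\leq|\nu_z^3|$. The result is
\[
a_1\cdots a_d\,F^{l}\leq K^{O(1)}W .
\]
Let $\square$ run over a tiling by cubes of side $r$, and let $W_\square=\sup_\square W$. Theorem \ref{thm:MK}, rescaled to the $4h$-neighborhoods of the axes, gives $\sum_\square W_\square^{1/d}\lessapprox1$. Also $\mu(\square)\lesssim r^n$. By H\"older's inequality,
\[
\int W^{1/l}d\mu\leq\Big(\sum_\square W_\square^{1/d}\Big)^{d/l}\Big(\sum_\square\mu(\square)^l\Big)^{1/l}\lessapprox\big(|\mu|\,r^{n(l-1)}\big)^{1/l}.
\]
This proves \eqref{eq:inc}.

Combining \eqref{eq:Lambda} and \eqref{eq:inc}, we get
\[
\int|u|^2d\mu\lessapprox K^{O(1)}R^{\frac l{l+1}}\min\big(1,|\mu|R^{-\frac{n+l}2}\big)^{\frac2{l(l+1)}} .
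\]
Let $s=m(m+1)/2$, so that $s\geq l(l+1)/2$. Then
\[
\Big(\int|u|^2d\mu\Big)^s\lessapprox K^{O(1)}R^{\frac{sl}{l+1}-\frac{n+l}2}|\mu| .
\]
From $l-1$ to $l$ the exponent of $R$ increases by $\frac s{l(l+1)}-\frac12\geq0$. It is therefore at most its value $(m^2-m-n)/2$ at $l=m$. Let $\delta\to0$ and then $J\to\infty$. \qed

\section{Polynomial Partitioning}\label{sec:poly}

\begin{prop}\label{prop:induct}
For $3\leq m\leq n+1$ and $s>1$,
\[
\beta_m(s)\leq\max\Big\{\beta_{m-1}(s),\ (s-m)_+-\frac{n+1-m}2\Big\}.
\]
\end{prop}

We use the Guth--Katz partitioning theorem in its form for integrable functions.

\begin{thm}[{\cite[Theorem 1.4]{Gu16}}]\label{thm:PP}
Let $0\leq w\in L^1(\R^m)$ and $D\geq1$. There is a nonzero polynomial $P$ of degree at most $D$ such that the integral of $w$ over each connected component of $\{P\neq0\}$ is at most $C_mD^{-m}\int w$.
\end{thm}

\subsection{The setup}
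Let $k=n+1-m$. We choose parameters in the following order. Fix $D\geq2$ and $b'>\beta_{m-1}(s)$. Take $\delta'\in(0,1)$ such that \eqref{eq:beta} holds with exponent $b'$ for $(m-1,D,R^{\delta'})$-pairs. Fix $0<\eta<\delta'/(2D)$ and put
\[
K=R^\eta,\qquad\rho=R/K\geq r .
\]
Finally fix $b>\beta_{m,D}(s)$, and let $\delta$ be small. All negligible errors in this section are pointwise errors in functions normalized to have energy $1$. They contribute $O(R^{-L}|\mu|)$ to the integrals, which is harmless.

The next lemma takes the place of transverse equidistribution. It gains a factor $K^{-k/2}$ in passing from scale $R$ to scale $\rho$.

\begin{lem}\label{lem:zoom}
If $(u,\mu)$ is an $(m,D,N)$-pair at scale $R$ and $\mu$ is supported in a cube of side $\rho$, then
\[
\Big(\int|u|^2d\mu\Big)^s\lessapprox\rho^bK^{-k/2}|\mu|\,e(u)^s .
\]
\end{lem}

\begin{proof}
We may assume that $e(u)=1$ and $\supp\mu\subset\bigcup_{T\in\T}T^+$.

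\emph{Step 1: averaging the measure.} If $k=0$, skip this step, put $\tilde\mu=\mu$, and regard all of space as one layer. Otherwise, for $z\in\supp\mu$ and $y\in\R^k$, let
\[
\Psi_y(z)=z+(A(z)^\tr y,0),\qquad\Delta=\{y\in\R^k:|y|\leq rN^{-C_0}\}.
\]
If the constant $C_0$ is large, the following hold for $z,z'\in\supp\mu$ and $y,y'\in\Delta$:
\begin{itemize}
\item[(a)] $|\Psi_y(z)-z|\leq r/4$, and the minor in (ii) has absolute value at least $1/2$ at $\Psi_y(z)$;
\item[(b)] $|\Psi_y(z)-\Psi_y(z')|\geq|z-z'|/2$;
\item[(c)] $|\Phi(\Psi_y(z))-\Phi(\Psi_{y'}(z))|\gtrapprox|y-y'|$;
\item[(d)] $|u(z)|^2\lessapprox\fint_\Delta|u(\Psi_y(z))|^2dy$.
\end{itemize}
Indeed, \eqref{eq:deriv} holds on $B(z,r)$. This gives (a), and it gives (b) when $|z-z'|\leq r$. When $|z-z'|>r$, (b) follows from (a).

For (c), the derivative of $y\mapsto\Phi(\Psi_y(z))$ on $\Delta$ differs from $A(z)A(z)^\tr$ by at most $N^{C-C_0}$, with $C$ independent of $C_0$. The least eigenvalue of $A(z)A(z)^\tr$ is at least $N^{-C}$, by Lemma \ref{lem:plane}.

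For (d), keep only the packets with $z\in T^+$; the rest are negligible on $B(z,r)$. Then $y\mapsto u(\Psi_y(z))$ is a bounded function on $\R^k$ with frequencies $A(z)\xi$, $\xi\in\bigcup\supp\phi_T$. By \eqref{eq:deriv} these lie within $N^C/r$ of $\frac12\partial_t\Phi(z)$. So the function is reproduced by convolution with a modulated Schwartz kernel of width $rN^{-C_0-1}$, and (d) follows from Cauchy--Schwarz.

Let $\tilde\mu=\fint_\Delta(\Psi_y)_*\mu\,dy$. By (d), $\int|u|^2d\mu\lessapprox\int|u|^2d\tilde\mu$. By (b), $4^{-n}\tilde\mu$ is $n$-dimensional. Tile $\R^k$ by cubes of side $\rho^{1/2}$, and call their preimages under $\Phi$ \emph{layers}. By (c), for fixed $z$ the $y\in\Delta$ that send $z$ into a given layer $H$ form a set of diameter $\lessapprox\rho^{1/2}$. Hence
\begin{equation}\label{eq:layer}
\tilde\mu(H)\lessapprox(\rho^{1/2}/r)^k|\mu|=K^{-k/2}|\mu| .
\end{equation}

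\emph{Step 2: changing scale.} By (a), $\supp\tilde\mu$ is covered by $O(1)$ cubes $z_0+[0,\rho]^{n+1}$. Restrict $\tilde\mu$ to one of them. Expand $u$ in wave packets $S$ at scale $\rho$, with $z_0$ as the origin. The new energy is at most $1$. Let $S^+$ be the enlarged tube of radius $N\rho^{1/2}$, and discard $S$ if $S^+$ misses the cube.

The coefficient of $S$ is a constant times the inner product of $u$ with that packet, taken in $x$ at the time of $z_0$. By \eqref{eq:decay} and the frequency supports, it is negligible unless some $T\in\T$ has $|\xi_S-\xi_T|\lesssim\rho^{-1/2}$ and $d_T\leq h$ at the initial point of the axis of $S$. Keep only these $S$. They satisfy $|\xi_S|\leq1+\rho^{-1/4}$, and \eqref{eq:deriv} holds on $S^+$. So on $S^+$ we have $|\nabla\Phi|\lessapprox1$, and the derivative of $\Phi$ along $v(\xi_S)$ is $\lessapprox\rho^{-1/2}$. Thus $\Phi$ has oscillation $\lessapprox\rho^{1/2}$ on $S^+$, and $S^+$ meets $\lessapprox1$ layers.

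Let $u_H$ be the sum of the packets for which $S^+$ meets the layer $H$. Then $\sum_He(u_H)\lessapprox1$. By (a), the map $2\Phi$ makes $(u_H,4^{-n}\tilde\mu|_H)$ an $(m,D,N^C)$-pair at scale $\rho$. As $\delta$ is small, \eqref{eq:beta} applies with exponent $b$. Together with \eqref{eq:layer}, it gives
\[
\int|u|^2d\tilde\mu\lesssim\sum_H\big(\rho^b\tilde\mu(H)\big)^{1/s}e(u_H)\lessapprox\big(\rho^bK^{-k/2}|\mu|\big)^{1/s}.\qedhere
\]
\end{proof}

Now let $(u,\mu)$ be any $(m,D,N)$-pair at scale $R$ with $e(u)=1$. Let $J$ be the least integer with $D^J\geq K$. Let $w$ be the convolution of $\mu$ with the uniform probability density on the unit ball.

We construct a tree of open \emph{cells} with generations $0,\dots,J$ and root $\R^{n+1}$. Given a cell $O$ of generation $j<J$, integrate $w\chi_O$ over the variables that are not free, and apply Theorem \ref{thm:PP}. This gives a polynomial $P_O$ in the $m$ free variables, which we view as a polynomial on $\R^{n+1}$. The children of $O$ are its intersections with the components of $\{P_O\neq0\}$. By induction on $j$:
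\begin{equation}\label{eq:line}
\begin{gathered}
\text{a line meets the cells of generation $j$ in at most $(D+1)^j$ intervals,}\\
\text{each of which lies in a single cell.}
\end{gathered}
\end{equation}

Assign each $z\in[0,R]^{n+1}$ to the cell of latest generation that contains the closed ball $B(z,h)$. Let $X_O$ be the set of points assigned to $O$. If $O$ has generation $j$, then
\begin{equation}\label{eq:mass}
\mu(X_O)\leq\int_Ow\leq(C_mD^{-m})^j|\mu| .
\end{equation}
If $z\in T^+\cap X_O$, then the point of the axis of $T$ with the same time as $z$ lies in $O$. So $T^+$ meets at most $(D+1)^j$ of the sets $X_O$ of generation $j$. Below, $\square$ runs over a grid of cubes of side $\rho$.

\subsection{Cellular case}
The sets $X=X_O$ of generation $J$ will be called the \emph{pieces} of generation $J$. Let $u_{X,\square}$ be the sum of the packets for which $T^+$ meets $X\cap\square$. It agrees with $u$ on $X\cap\square$ up to a negligible error.

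Cut the intervals of \eqref{eq:line} on the axis of $T$ at the times in $\rho\Z\cap[0,R]$. This leaves $\lesssim(D+1)^J+K\lesssim(D+1)^J$ intervals, and each accounts for $O(1)$ pairs $(X,\square)$. Hence, with $j=J$,
\begin{equation}\label{eq:energy}
\sum_{X\text{ of generation }j}\ \sum_\square e(u_{X,\square})\lessapprox(D+1)^j .
\end{equation}
For any $j\leq J$, Lemma \ref{lem:zoom} and \eqref{eq:mass} turn \eqref{eq:energy} into
\begin{equation}\label{eq:cell}
\Big(\sum_{X,\square}\int_{X\cap\square}|u_{X,\square}|^2d\mu\Big)^s
\lessapprox(D+1)^{js}(C_mD^{-m})^j\rho^bK^{-k/2}|\mu|\lesssim\rho^bK^{\gamma_D}|\mu|,
\end{equation}
where
\[
\gamma_D=(s-m)_+-\frac k2+\frac{\log(2^sC_m)}{\log D}.
\]
Here we took $C_m\geq1$ and used $D^j\leq DK$.

\subsection{Algebraic case}
Let $O$ have generation $j<J$. For $z\in X_O$, the polynomial $P_O$ vanishes somewhere on $B(z,h)$, since otherwise this connected set would lie in a child of $O$.

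\begin{lem}\label{lem:wall}
The set $X_O$ is a disjoint union of $O(\log R)$ Borel pieces $X$ with the following property. There are a polynomial $Q_X$ of degree at most $D$ in the free variables, and a free variable $z_i$, such that for all $z\in X$,
\[
|\partial_iQ_X(z)|\geq1\qquad\text{and}\qquad|Q_X|\lesssim h\ \text{ on }B(z,2h).
\]
\end{lem}

\begin{proof}
If $X_O$ is nonempty, then $P=P_O$ is not constant. Normalize it so that its largest nonconstant coefficient has absolute value $1$. For $z\in X_O$ let
\[
\kappa(z)=\max_{|\alpha|\geq1}h^{|\alpha|}|\partial^\alpha P(z)| .
\]
Taylor's formula, at $z$ and at $0$, gives $R^{-D}\lesssim\kappa(z)\lesssim R^{2D}$. Since $P$ has a zero in $B(z,h)$, it also gives $|P(z)|\lesssim\kappa(z)$. Therefore $h^{|\alpha|}|\partial^\alpha P|\lesssim\kappa(z)$ on $B(z,2h)$ for every $\alpha$, including $\alpha=0$.

Sort the points $z$ by a maximizing multi-index $\alpha$ and by the integer $l$ with $2^l\leq\kappa(z)<2^{l+1}$. Write $\partial^\alpha=\partial_i\partial^{\alpha'}$ and take $Q_X=2^{-l}h^{|\alpha|}\partial^{\alpha'}P$.
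\end{proof}

These sets $X$ are the pieces of generation $j$, and each $T^+$ meets $\lessapprox(D+1)^j$ of them. If $T^+$ meets $X$, call $T$ \emph{tangential} to $X$ when $T^+\cap X$ contains $D+1$ points whose times are pairwise at least $\rho$ apart. Otherwise call it \emph{transverse} to $X$.

\subsubsection{Transverse sub-case}
Let $u_{X,\square}$ be the sum of the packets transverse to $X$ for which $T^+$ meets $X\cap\square$. For a transverse $T$, the times of the points of $T^+\cap X$ are covered by $D$ intervals of length $2\rho$. So $T^+\cap X$ meets $O(D)$ cubes $\square$. Thus \eqref{eq:energy}, and with it \eqref{eq:cell}, holds for each $j<J$.

\subsubsection{Tangential sub-case}
Let $u_X$ be the sum of the packets tangential to $X$, and let $T$ be one of them. Consider a line through $T$ parallel to its axis. At $D+1$ times that are $\rho$-separated, it passes within $2h$ of $X$, so that $|Q_X|\lesssim h$. Since $Q_X$ has degree at most $D$ on the line, Lagrange interpolation gives
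\[
|Q_X|\lesssim K^Dh\quad\text{on }T .
\]
Hence $(\Phi,Q_X)$ has oscillation at most $R^{\delta'}r$ on $T$.

Add the row of $Q_X$ and the column of $z_i$ to the minor in (ii). As $Q_X$ depends only on the free variables, this multiplies the minor by $\pm\partial_iQ_X$. So $(u_X,\mu|_X)$ is an $(m-1,D,R^{\delta'})$-pair at scale $R$. Summing over all pieces, $\sum_Xe(u_X)\lessapprox(D+1)^J\lesssim K^2$. Therefore
\begin{equation}\label{eq:tang}
\Big(\sum_X\int_X|u_X|^2d\mu\Big)^s\lessapprox K^{2s}R^{b'}|\mu| .
\end{equation}

\subsection{Summary}
On $X\cap\square$ we have $u=u_{X,\square}+u_X$ up to a negligible error, with $u_X=0$ in generation $J$. There are $O(\log R)$ generations. Adding \eqref{eq:cell} and \eqref{eq:tang}, and letting $\delta\to0$, we obtain
\[
\beta_{m,D}(s)\leq\max\{b'+2s\eta,\ (1-\eta)b+\eta\gamma_D\}.
\]
We may assume $\beta_{m,D}(s)>-\infty$. The number $\eta$ was chosen before $b$, so we can let $b$ decrease to $\beta_{m,D}(s)$. This gives $\beta_{m,D}(s)\leq\max\{b'+2s\eta,\gamma_D\}$. Now let $\eta\to0$, then $b'\to\beta_{m-1}(s)$, and then $D\to\infty$. Proposition \ref{prop:induct} follows. \qed

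\subsubsection{Admissibility of $p_*$}
For $m\geq3$ put
\[
s_m=\frac{m^2+2m+3}6,\qquad b_m=\frac{m(m-1)}6-\frac n2 .
\]
Then $s_m\geq m$ and $s_m-m-\frac{n+1-m}2=b_m$. Let $\Gamma$ be the piecewise linear function with vertices $(s_m,b_m)$. Its slope on $[s_m,s_{m+1}]$ is $\frac{2m}{2m+3}$. This edge lies on the segment from $(s_m,b_m)$ to the point $\big(\frac{m(m+1)}2,\frac{m^2-m-n}2\big)$ of Proposition \ref{prop:weighted}, and makes up the fraction $\frac1{m-1}$ of it.

Proposition \ref{prop:weighted} with $m=2$ says that $\beta_2(s_3)\leq b_3$. Suppose that $3\leq m\leq n+1$ and $\beta_{m-1}(s_m)\leq b_m$. Proposition \ref{prop:induct} gives $\beta_m(s_m)\leq b_m$. Then Proposition \ref{prop:weighted} and convexity give
\begin{equation}\label{eq:Gamma}
\beta_m\leq\Gamma\quad\text{on }[s_m,s_{m+1}].
\end{equation}
In particular $\beta_m(s_{m+1})\leq b_{m+1}$. By induction, \eqref{eq:Gamma} holds for $3\leq m\leq n+1$.

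The integer $M$ in \eqref{eq:pstar} satisfies $3\leq M\leq n+1$ and $b_M\leq0<b_{M+1}$. So the zero of $\Gamma$ lies in $[s_M,s_{M+1}]$, and it equals
\[
s_*=\tfrac14\big(2n+M+3+3n/M\big).
\]
Thus $\beta_M(s_*)\leq0$. Since $3n/M<M+1$, we have $s_*\leq\frac{n+1+m}2$ for all $m>M$. Consequently $(s_*-m)_+\leq\frac{n+1-m}2$ for $M<m\leq n+1$, and Proposition \ref{prop:induct} yields $\beta_{n+1}(s_*)\leq0$. As $p_*=\frac{2s_*}{s_*-1}$, Lemma \ref{lem:Lp} proves Theorem \ref{thm:ext}, and hence \eqref{eq:max} for $p\geq p_*$.

\subsubsection{Comparison with $p_{\rm DL}$}\label{sec:compare}
Let $n\geq3$. The recursion in \cite[Section 1]{DL} describes a polygonal path in the $(1/p,\gamma)$-plane that starts at $(\frac13,\frac{2-n}{12})$. For $l=3,4,\dots$, the path leaves its vertex with $p=\frac{2l}{l-1}$ and heads for the point
\[
\Big(\frac12-\frac1{l^3-l},\ \frac l{2(l+1)}-\frac{n+l}{2(l^3-l)}\Big),
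\]
called $(1/p_{w,l+1},\gamma_{w,l+1})$ there, until $p=\frac{2(l+1)}l$. The exponent $p_{\rm DL}$ is the value of $p$ at which the path first reaches $\gamma=0$.

Pass to the coordinates $s=\frac p{p-2}$ and $\beta=2\gamma s$. This projective map preserves segments. The path now starts at $(3,1-\frac n2)=(s_3,b_3)$. Its vertices have the form $(l,y_l-\frac n2)$, with $y_3=1$, and it heads for $\big(\frac{l^3-l}2,\frac{l^3-l^2-l-n}2\big)$. Its slope on $[l,l+1]$ is therefore
\[
y_{l+1}-y_l=\frac{l^3-l^2-l-2y_l}{l^3-3l}.
\]
If $1\leq y_l\leq l-2$, this slope is at most $1$, and it is at least
\[
1-\frac{l^2-4}{l(l^2-3)}>1-\frac1l\geq\frac{2l}{2l+3}.
\]
By induction these bounds hold for every $l$. On the other hand $s_{l+1}\geq l+1$, so the slope of $\Gamma$ on $[l,l+1]$ is at most $\frac{2l}{2l+3}$. The path and $\Gamma$ start at the same negative height, and the path is strictly steeper. It therefore reaches $0$ at some $s<s_*$, which means that $p_{\rm DL}>p_*$. This completes the proof of Theorem \ref{thm:main}.

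\end{document}
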